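\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oQ}{\overline{Q}}

\title{A short proof of the homogenization result\\ for weak membrane energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kreutz's $\Gamma$-convergence theorem for lattice energies with truncated quadratic potentials whose thresholds vary from bond to bond. The limit is of Mumford--Shah type, and its surface density is that of the associated spin system. The proof rests on three elementary inequalities for a single bond. It needs no density theorem in $SBV$, no fundamental estimate and no integral representation theorem.
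\end{abstract}

\section{Introduction}

In the variational approach to image segmentation of Mumford and Shah \cite{MS}, the regularity of an image $u$ on a set $A\subset\R^d$ is measured by
\[
\MS(u,A)=\int_A|\nabla u|^2\dd x+\Hd(S(u)\cap A),
\]
where $S(u)$ is the discontinuity set of $u$. The weak membrane of Blake and Zisserman \cite{BZ} is a model of the same kind on a lattice: pixels are joined by springs which break beyond a threshold. Chambolle \cite{Ch95,Ch99} proved that, when the thresholds are the same at all sites, the rescaled energies $\Gamma$-converge to an anisotropic version of $\MS$.

\bigskip

Kreutz \cite{K} allowed arbitrary bounded thresholds, depending on the bond and on the lattice spacing $\e$. For the energies
\[
F_\e(u)=\sum_{i}\sum_{\xi\in V}\e^d\min\Big\{\Big|\frac{u(i+\e\xi)-u(i)}{\e}\Big|^2,\frac{c^\e_{i,\xi}}{\e}\Big\}
\]
he showed that a subsequence $\Gamma$-converges to
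\[
F(u)=\int_\Omega f(x,\nabla u)\dd x+\int_{S(u)}\varphi(x,\nu_u)\dd\Hd .
\]
Both densities are given by cell formulas, and the one for $\varphi$ involves only spin fields with couplings $c^\e_{i,\xi}$. His proof matches boundary values by averaging over layers. For the upper bound it first refines the approximation theorem of \cite{DFP}, in order to work with functions that are smooth on both sides of their jump set.

The separation of bulk and surface effects was established in the continuum in \cite{BDV,GP,CDSZ}, and for other lattice models in \cite{Ruf,BBC}. The usual route is to prove a fundamental estimate, to apply an integral representation theorem such as that of \cite{BFLM}, and then to identify the densities. The recent treatments in \cite{BDSTV} and \cite[Appendix A]{CF} also rest on a fundamental estimate and on representation theorems.

\bigskip

The purpose of this note is to prove the theorem of \cite{K}, under the same hypotheses, without these tools. The main observation is that $\sqrt{F_\e}$ satisfies the triangle inequality. A solution of the bulk cell problem can therefore be \emph{added}, with no cut-off, to an arbitrary $SBV^2$ function, however rough. In the lower bound, the boundary values of the bulk problem are obtained by one truncation. Those of the spin problem are obtained by one convex combination, after the energy has been compared with a weighted total variation. A single covering argument then gives the upper bound, the measurability of the densities and the existence of the limits in the cell formulas.

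Several ingredients are borrowed. The general plan of blowing up for the lower bound and covering by cubes for the upper bound is that of \cite{K}, and goes back to \cite{FM,BMS} and \cite{BFLM}. The passage to spins through level sets is used in \cite{K} and, in the continuum, in \cite{BDV,GP,CDSZ}. The estimate of difference quotients by slicing is due to Gobbino \cite{Go}, and averaging over translations of the lattice to Chambolle \cite{Ch99}. Our reflection near a jump point is modelled on the jump transfer of Francfort and Larsen \cite{FLa}. Imposing boundary values through maxima and minima is a classical device for scalar problems.

\bigskip

Section 2 collects notation and the textbook facts we use. The theorem is stated in Section 3 and proved in Section 4. Section 5, which is not needed for that proof, treats the special case in which $f$ is given by a purely elastic cell formula.

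\section{Notation and Preliminaries}

Throughout, $\Omega\subset\R^d$ is a bounded open Lipschitz set and $Y=[-\frac12,\frac12)^d$. We write $Q=Q^\nu_\rho(x)$ for an open cube with centre $x$, side $\rho$ and two faces orthogonal to the unit vector $\nu$, and $2Q$ for the concentric cube of twice the size. We set
\[
\partial_\eta Q=\{y\in Q:\dist(y,Q^c)<\eta\},\qquad
u_{x,\nu}(y)=\begin{cases}1&\text{if }(y-x)\cdot\nu\ge0,\\-1&\text{otherwise.}\end{cases}
\]
A \emph{lattice function} $v:\e\Z^d\to\R$ is regarded as an element of $L^1(\Omega)$ by giving it the value $v(i)$ on $i+\e Y$ for $i\in\Omega$, and the value $0$ on the other cells. A \emph{spin field} is a lattice function with values $\pm1$.

The space $SBV^2(\Omega)$ consists of the $u\in SBV(\Omega)$ with $\MS(u,\Omega)<\infty$. As in \cite{K}, $u\in GSBV^2(\Omega)$ means that all truncations $u_T=(u\vee-T)\wedge T$ belong to $SBV^2(\Omega)$. In that case $\nabla u_T=\nabla u\,1_{\{|u|<T\}}$, and the sets $S(u_T)$ increase to $S(u)$ with the same normals, up to null sets. We use the following facts from \cite{AFP}.

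\medskip\noindent
\textbf{Closure} (Theorems 4.7 and 4.8). If $A$ is bounded and open, $v_k\in SBV^2(A)$ are uniformly bounded, $v_k\to u$ in $L^1(A)$ and $\sup_k\MS(v_k,A)<\infty$, then $u\in SBV^2(A)$ and $\MS(u,A)\le\liminf_k\MS(v_k,A)$.

\medskip\noindent
\textbf{Slicing} (Theorem 3.108). Let $v\in SBV^2_{\rm loc}(\R^d)$ and $h\in\R^d$. For a.e.\ $x$ such that the segment $[x,x+h]$ misses $S(v)$, we have $v(x+h)-v(x)=\int_0^1\nabla v(x+th)\cdot h\dd t$.

\medskip\noindent
\textbf{Extension} (by reflection in boundary charts, as in Proposition 3.21). Every bounded $u\in SBV^2(\Omega)$ extends to a bounded Borel function in $SBV^2(\R^d)$ with $\MS(u,\partial\Omega)=0$. We always fix such an extension.

\medskip\noindent
\textbf{Blow-up} (Theorems 2.22, 2.83, 3.78 and 3.83). For such a $u$, consider on $\Omega$ the measure
\[
\lambda=\mathcal L^d+\Hd\llcorner S(u).
\]
At $x\notin S(u)$ we put $n=d$ and call every cube centred at $x$ \emph{adapted}. At $x\in S(u)$ we put $n=d-1$, and the adapted cubes are the $Q^\nu_\rho(x)$ with $\nu=\pm\nu_u(x)$. The symbol $o(\cdot)$ refers to $\rho\to0$ with $x$ fixed, uniformly over adapted cubes $Q$.

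For a.e.\ $x\in\Omega$ there is an affine function $\ell$ with gradient $\nabla u(x)$ such that
\begin{equation}\label{bulkpoint}
\int_Q|u-\ell|\dd y=o(\rho^{d+1}),\qquad \MS(u-\ell,\oQ)=o(\rho^d).
\end{equation}
For $\Hd$-a.e.\ $x\in S(u)$ there are traces $u^+\ne u^-$ such that, with $\chi=\frac12(1+u_{x,\nu})$,
\begin{equation}\label{traces}
\int_Q|u-u^--(u^+-u^-)\chi|\dd y=o(\rho^d),
\end{equation}
and the measures $\rho^{1-d}\MS(u,x+\rho\,\cdot)$ converge weakly$^*$ to $\Hd\llcorner\nu^\perp$. In particular, for fixed $\theta\in(0,\frac14)$,
\begin{equation}\label{flat}
\begin{split}
\MS\big(u,\{y\in 2Q:|(y-x)\cdot\nu|\ge\theta\rho\}\big)&=o(\rho^{d-1}),\\
\MS\big(u,\overline{\partial_{\theta\rho}Q}\big)&\le C\theta\rho^{d-1}+o(\rho^{d-1}).
\end{split}
\end{equation}
Finally, let $\mu$ be a finite measure whose absolutely continuous part with respect to $\lambda$ has density $g$. Then for $\lambda$-a.e.\ $x$
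\begin{equation}\label{diff}
\lambda(\oQ)=\rho^n+o(\rho^n),\qquad\lambda(\partial Q)=o(\rho^n),\qquad\mu(\oQ)=g(x)\rho^n+o(\rho^n).
\end{equation}
The last relation follows from the first, since $|\mu-g(x)\lambda|(B_r(x))=o(r^n)$ by differentiation on balls.

\medskip

We also use the covering theorem of Morse \cite{Mo}; see also \cite[Chapter 1]{FLe}.

\begin{theorem}\label{cover}
Let $\lambda$ be a finite Radon measure on $\R^d$ and $N\subset\R^d$ any set. Let $\mathcal Q$ be a family of closed cubes, of any orientations, such that each point of $N$ is the centre of arbitrarily small cubes of $\mathcal Q$. Then countably many disjoint cubes of $\mathcal Q$ cover $N$ up to a $\lambda$-null set.
\end{theorem}

All $\Gamma$-limits are taken in the strong topology of $L^1(\Omega)$. They are lower semicontinuous, and every sequence of functionals has a $\Gamma$-convergent subsequence \cite[Proposition 6.8 and Theorem 8.5]{DM}.

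\section{The Main Theorem}

Let $V\subset\Z^d$ be a finite set containing $e_1,\dots,e_d$. For all $\e$ and $i$ we assume:
\begin{itemize}
\item[(H1)] $c^\e_{i,e_l}\ge c>0$ for $l=1,\dots,d$;
\item[(H2)] $c^\e_{i,\xi}=0$ for $\xi\notin V$;
\item[(H3)] $0\le c^\e_{i,\xi}\le c^*<\infty$.
\end{itemize}
Unless stated otherwise, constants $C$ depend only on $d$, $V$, $c$ and $c^*$. A \emph{bond} is a pair $b=(i,\xi)$ with $\xi\in V$ and $i,i+\e\xi\in\e\Z^d\cap\Omega$. We write $b\in A$ if $i\in A$, and set
\[
c_b=c^\e_{i,\xi},\qquad D_bv=\frac{v(i+\e\xi)-v(i)}{\e},\qquad W_b(z)=z^2\wedge\frac{c_b}{\e}.
\]
The weak membrane energy of a lattice function $v$ and the energy of a spin field $\sigma$ are
\[
F_\e(v,A)=\sum_{b\in A}\e^dW_b(D_bv),\qquad
E_\e(\sigma,A)=\frac14\sum_{b\in A}\e^{d-1}c_b\big(\sigma(i+\e\xi)-\sigma(i)\big)^2 .
\]
We put $F_\e=+\infty$ on the rest of $L^1(\Omega)$, and $F_\e(v)=F_\e(v,\Omega)$.

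Given $\e_k\to0$, we abbreviate $F_k=F_{\e_k}$ and $E_k=E_{\e_k}$. For $Q=Q^\nu_\rho(x)\subset\subset\Omega$ and $\zeta\in\R^d$ let
\begin{align*}
m^F(\zeta,Q)&=\lim_{\eta\to0}\limsup_{k\to\infty}\ \inf\{F_k(v,Q):v(i)=\zeta\cdot i\text{ for }i\in\partial_\eta Q\cup Q^c\},\\
m^E(Q)&=\lim_{\eta\to0}\limsup_{k\to\infty}\ \inf\{E_k(\sigma,Q):\sigma(i)=u_{x,\nu}(i)\text{ for }i\in\partial_\eta Q\cup Q^c\}.
\end{align*}
By monotonicity, the limits in $\eta$ are infima. Fixing one unit cube for each $\nu$, we define
\begin{equation}\label{densities}
f(x,\zeta)=\limsup_{\rho\to0}\frac{m^F(\zeta,Q^\nu_\rho(x))}{\rho^d},\qquad
\varphi(x,\nu)=\limsup_{\rho\to0}\frac{m^E(Q^\nu_\rho(x))}{\rho^{d-1}},
\end{equation}
where in the first formula $\nu$ is any fixed direction. Testing with the boundary data shows that $\varphi\le C$ and
\begin{equation}\label{trivial}
m^F(\zeta,Q)\le\rho^d\sum_{\xi\in V}|\zeta\cdot\xi|^2 .
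\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{K}}]\label{main}
Assume {\rm(H1)--(H3)}. Every sequence $\e\to0$ has a subsequence $\e_k$ such that $F_{\e_k}$ $\Gamma$-converges to
\[
F(u)=\begin{cases}\displaystyle\int_\Omega f(x,\nabla u)\dd x+\int_{S(u)}\varphi(x,\nu_u)\dd\Hd&\text{if }u\in GSBV^2(\Omega)\cap L^1(\Omega),\\+\infty&\text{otherwise.}\end{cases}
\]
Here $f$ is a Carath\'eodory function, convex (hence quasiconvex) in $\zeta$ for a.e.\ $x$, and
\begin{equation}\label{growth}
|\zeta|^2\le f(x,\zeta)\le\sum_{\xi\in V}|\zeta\cdot\xi|^2 .
\end{equation}
The upper limits in \eqref{densities} are limits, and do not depend on the choice of the cubes. For $f$ this holds for a.e.\ $x$ and all $\zeta$. For $\varphi$ it holds for $\Hd$-a.e.\ $x\in S(u)$ and $\nu=\pm\nu_u(x)$, whenever $u\in GSBV^2(\Omega)$.
\end{theorem}

\begin{remark}
The formulas in \cite{K} are written with limits in $\rho$, and these have to be understood almost everywhere, as above. Indeed, let $d=2$ and $V=\{e_1,e_2\}$, and let the thresholds be alternately $1$ and $2$ on annuli around $x$ with radii $r_j$, where $r_{j+1}/r_j\to0$. Then $m^E(Q^{e_2}_\rho(x))/\rho$ clusters both at $1$ and at $2$.

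Also, the spin problem in \cite{K} leaves the values outside $Q$ free. This does not affect $m^E$: resetting them to $u_{x,\nu}$ costs energy only on bonds that cross both $\partial Q$ and $x+\nu^\perp$, and this cost vanishes as $\e\to0$.
\end{remark}

\section{Asymptotic Analysis}

We extract a subsequence that $\Gamma$-converges and identify its limit. The lower bound turns a recovery sequence into competitors for the cell problems. The upper bound turns competitors into corrections of $u$. We use three properties of the potentials, valid for $z,z'\in\R$ and $h>0$:
\begin{gather}
W_b(z)\le W_b(z')\quad\text{if }|z|\le|z'|,\label{W1}\\
\sqrt{W_b(z+z')}\le\sqrt{W_b(z)}+\sqrt{W_b(z')},\label{W2}\\
c_b\Big(\frac{|z|}{h}\wedge\frac1\e\Big)\le W_b(z)+\frac{(c^*)^2}{4h^2}.\label{W3}
\end{gather}
The first two follow from $\sqrt{W_b(z)}=|z|\wedge\sqrt{c_b/\e}$, and the third from $c_b|z|/h\le z^2+c_b^2/(4h^2)$.

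By a diagonal argument we choose $\e_k$ so that $F_k(\cdot,A)$ $\Gamma$-converges for $A=\Omega$ and for every finite union $A$ of open boxes with rational vertices. From now on $\e=\e_k$, and $k$ is large. Let $G$ be the $\Gamma$-limit for $A=\Omega$, and for any set $A$ let
\[
F''(u,A)=\inf\Big\{\limsup_{k\to\infty}F_k(v_k,A):v_k\to u\text{ in }L^1(\Omega)\Big\}.
\]
We have to prove that $G=F$. By \eqref{W1} we have $G(u_T)\le G(u)$, so lower semicontinuity gives
\begin{equation}\label{trunc}
G(u)=\lim_{T\to\infty}G(u_T).
\end{equation}
This lets us work with bounded functions.

\begin{lemma}\label{domain}
If $u\in L^\infty(\Omega)$ and $G(u)<\infty$, then $u\in SBV^2(\Omega)$ and $\MS(u,\Omega)\le CG(u)$.
\end{lemma}

\begin{proof}
Take a recovery sequence $v_k$, truncated so that it is uniformly bounded. Call a lattice cube $i+[0,\e]^d\subset\Omega$ broken if one of its edges $b$ has $|D_bv_k|^2>c/\e$. By (H1) there are at most $C\e^{1-d}F_k(v_k)$ broken cubes. Let $\hat v_k$ be zero on them, and the multilinear interpolation of $v_k$ on the other cubes, where $|\hat v_k-v_k|\le C\sqrt\e$. For open $A\subset\subset\Omega$ we get $\hat v_k\to u$ in $L^1(A)$ and $\MS(\hat v_k,A)\le CF_k(v_k)$. Apply the closure theorem and let $A\uparrow\Omega$.
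\end{proof}

Given a bounded $u\in SBV^2(\Omega)$ and an adapted cube $Q$ centred at $x$, we write
\[
m(Q)=m^F(\nabla u(x),Q)\quad\text{if }x\notin S(u),\qquad m(Q)=m^E(Q)\quad\text{if }x\in S(u).
\]
Upper and lower limits of $\rho^{-n}m(Q)$ are taken over all adapted cubes at $x$.

\begin{proposition}[Lower bound]\label{lower}
Let $u\in SBV^2(\Omega)\cap L^\infty(\Omega)$ with $G(u)<\infty$. There is a Borel function $g\ge0$ such that $\int_\Omega g\dd\lambda\le G(u)$ and
\begin{equation}\label{gdom}
\limsup_{\rho\to0}\rho^{-n}m(Q)\le g(x)\qquad\text{for $\lambda$-a.e.\ }x\in\Omega.
\end{equation}
\end{proposition}

\begin{proof}
Let $u_k$ be a recovery sequence for $u$. Along a further subsequence, the measures $F_k(u_k,\cdot)$ converge weakly$^*$ to a measure $\mu$ of mass $G(u)$. Let $g$ be its density with respect to $\lambda$, so that $\int_\Omega g\dd\lambda\le G(u)$.

Let $A\supset\oQ$ be a finite union of rational boxes. Since $F''(u,A)$ is a $\Gamma$-limit, it satisfies the liminf inequality along every subsequence. Hence $F''(u,Q)\le F''(u,A)\le\mu(\overline A)$. Letting $A$ shrink to $\oQ$ and using \eqref{diff}, we get
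\[
F''(u,Q)\le\mu(\oQ)=g(x)\rho^n+o(\rho^n).
\]
Now \eqref{gdom} follows from the next two lemmas.
\end{proof}

In both lemmas we fix $\delta\in(0,\frac14)$, take any lattice functions $v_k\to u$, and use
\[
\psi=\big(\dist(\cdot,Q^c)-\delta\rho\big)^+\wedge\delta\rho .
\]
This function is $1$-Lipschitz, vanishes on $\partial_{\delta\rho}Q\cup Q^c$, and equals $\delta\rho$ on $Q\setminus\partial_{2\delta\rho}Q$.

\begin{lemma}\label{lowsurf}
For $\Hd$-a.e.\ $x\in S(u)$ we have $m^E(Q)\le F''(u,Q)+o(\rho^{d-1})$.
\end{lemma}

\begin{proof}
With the notation of \eqref{traces}, set $h=|u^+-u^-|$, $\phi=\psi/(\delta\rho)$ and
\[
\tilde v_k=\Big(\frac{v_k-u^-}{u^+-u^-}\vee0\Big)\wedge1,\qquad w_k=\phi\,\tilde v_k+(1-\phi)\chi .
\]
For $t\in(0,1)$ let $\sigma_t$ be $1$ where $w_k>t$, and $-1$ elsewhere. Then $\sigma_t=u_{x,\nu}$ on $\partial_{\delta\rho}Q\cup Q^c$. Since $0\le w_k\le1$,
\[
\int_0^1E_k(\sigma_t,Q)\dd t=\sum_{b\in Q}\e^dc_b|D_bw_k| .
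\]
By the product rule, for $b=(i,\xi)$,
\[
|D_bw_k|\le|D_b\tilde v_k|+\big(1-\phi(i+\e\xi)\big)|D_b\chi|+\frac{|\xi|}{\delta\rho}|\tilde v_k(i)-\chi(i)| .
\]
The first term is at most $(|D_bv_k|/h)\wedge(1/\e)$, so \eqref{W3} applies to it. The second is at most $1/\e$, and it vanishes except on at most $C\delta\rho^{d-1}\e^{1-d}$ bonds, which cross $x+\nu^\perp$ near $\partial Q$. In the third, $|\tilde v_k-\chi|\le|v_k-u^--(u^+-u^-)\chi|/h$. Choosing for each $k$ a level $t$ that does no worse than the average, we obtain
\[
m^E(Q)\le F''(u,Q)+\frac{C\rho^d}{h^2}+C\delta\rho^{d-1}+\frac{C}{h\delta\rho}\int_Q|u-u^--(u^+-u^-)\chi|\dd y .
\]
The claim follows from \eqref{traces}, since $\delta$ is arbitrary.
\end{proof}

\begin{lemma}\label{lowbulk}
For a.e.\ $x\in\Omega$ we have $m^F(\nabla u(x),Q)\le F''(u,Q)+o(\rho^d)$.
\end{lemma}

\begin{proof}
Let $\zeta=\nabla u(x)$, let $\ell$ be as in \eqref{bulkpoint}, and set
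\[
w_k=\big(v_k\vee(\ell-\psi)\big)\wedge(\ell+\psi).
\]
Then $w_k-\ell(0)$ is a competitor for $m^F(\zeta,Q)$. On every bond $|D_bw_k|\le|D_bv_k|\vee(1+|\zeta|)|\xi|$, so by \eqref{W1}
\[
W_b(D_bw_k)\le W_b(D_bv_k)+C(1+|\zeta|^2).
\]
The last term is needed only if $w_k\ne v_k$ at an endpoint of $b$. Such an endpoint lies in $\partial_{2\delta\rho}Q\cup Q^c$, or else satisfies $|v_k-\ell|>\delta\rho$. Counting these bonds by Chebyshev's inequality gives
\[
m^F(\zeta,Q)\le F''(u,Q)+C(1+|\zeta|^2)\Big(\delta\rho^d+\frac1{\delta\rho}\int_Q|u-\ell|\dd y\Big).
\]
The claim follows from \eqref{bulkpoint}, since $\delta$ is arbitrary.
\end{proof}

For the upper bound we extend the energy to all Borel functions $w:\R^d\to\R$, by sampling on translates of the lattice:
\[
w^y(i)=w(i+\e y)\quad(y\in Y),\qquad \oF_k(w,A)=\int_YF_k(w^y,A)\dd y .
\]
A \emph{corrector} in an open cube $Q$ is a sequence of bounded Borel functions $z_k$ vanishing outside a fixed compact subset of $Q$. The next two lemmas are proved after Proposition \ref{upper}.

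\begin{lemma}\label{sampling}
{\rm(i)} If $w\in SBV^2_{\rm loc}(\R^d)$ and $A$ is bounded, then
\[
\limsup_{k\to\infty}\oF_k(w,A)\le C\,\MS(w,\overline A).
\]
{\rm(ii)} For any bounded Borel functions $u$ and $z_k^\delta$ on $\R^d$,
\[
G(u)\le\liminf_{\delta\to0}\limsup_{k\to\infty}\Big(\oF_k(u+z^\delta_k,\Omega)+\delta^{-1}\|z^\delta_k\|_{L^1(\R^d)}\Big).
\]
\end{lemma}

\begin{lemma}\label{corrector}
Let $u\in SBV^2(\Omega)\cap L^\infty(\Omega)$ and $\delta>0$. For $\lambda$-a.e.\ $x$, the small adapted cubes $Q$ at $x$ have correctors such that
\[
J_\delta(Q):=\limsup_{k\to\infty}\Big(\oF_k(u+z_k,Q)+\delta^{-1}\|z_k\|_{L^1}\Big)\le m(Q)+o(\rho^n).
\]
\end{lemma}

We do not yet know that the cell values depend measurably on $x$, so the next statement uses the outer measure $\lambda^*$.

\begin{proposition}[Upper bound]\label{upper}
Let $u\in SBV^2(\Omega)\cap L^\infty(\Omega)$, and let $g\in L^1(\lambda)$ satisfy \eqref{gdom}. For $\tau>0$ let $N_\tau$ be the set of $x\in\Omega$ at which $\liminf_{\rho\to0}\rho^{-n}m(Q)<g(x)-\tau$. Then
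\[
G(u)\le\int_\Omega g\dd\lambda-\tau\lambda^*(N_\tau).
\]
\end{proposition}

\begin{proof}
Fix $\delta>0$. For $t\in\{0,\tau\}$, call an adapted cube $Q\subset\subset\Omega$ \emph{$t$-good} if $\lambda(\partial Q)\le\delta\lambda(\oQ)$ and $Q$ has a corrector with
\[
J_\delta(Q)\le\int_{\oQ}(g+\delta-t)\dd\lambda .
\]
By Lemma \ref{corrector} and \eqref{diff}, at $\lambda$-a.e.\ point all small adapted cubes are $0$-good, and $\lambda$-a.e.\ point of $N_\tau$ is the centre of arbitrarily small $\tau$-good cubes.

Theorem \ref{cover} gives finitely many $\tau$-good cubes whose closures are disjoint and have total measure at least $\lambda^*(N_\tau)-\delta$. We apply it again in the open part of $\Omega$ that remains, and add finitely many $0$-good cubes. Since $\MS(u,\cdot)\ll\lambda$ on $\Omega$, we obtain cubes $Q_j$ with disjoint closures and $\MS(u,\Omega\setminus\bigcup_j\oQ_j)\le\delta$. As $\MS(u,\partial\Omega)=0$, the set $R=\Omega\setminus\bigcup_jQ_j$ satisfies
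\[
\MS(u,\overline R)\le\delta+\sum_j\lambda(\partial Q_j)\le\delta\big(1+\lambda(\Omega)\big).
\]
Let $z^\delta_k$ be the sum of the correctors. For large $k$, the bonds in $Q_j$ feel only the $j$-th corrector, and those in $R$ feel none. By Lemma \ref{sampling}(i), and since $g\ge0$,
\begin{align*}
\limsup_{k\to\infty}\Big(\oF_k(u+z_k^\delta,\Omega)&+\delta^{-1}\|z^\delta_k\|_{L^1}\Big)\le\sum_jJ_\delta(Q_j)+C\,\MS(u,\overline R)\\
&\le\int_\Omega g\dd\lambda-\tau\big(\lambda^*(N_\tau)-\delta\big)+C\delta\big(1+\lambda(\Omega)\big).
\end{align*}
We conclude by Lemma \ref{sampling}(ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{sampling}]
(i) We have
\[
\oF_k(w,A)\le\sum_{\xi\in V}\int_{A+\e Y}\Big|\frac{w(x+\e\xi)-w(x)}{\e}\Big|^2\wedge\frac{c^*}{\e}\dd x .
\]
Let $U\supset\overline A$ be bounded and open. For large $k$ it contains all the segments $[x,x+\e\xi]$ involved. The points $x$ whose segment meets $S(w)$ form a set of measure at most $\e|\xi|\Hd(S(w)\cap U)$, and there we bound the integrand by $c^*/\e$. Elsewhere, by slicing, it is at most $|\xi|^2\int_0^1|\nabla w(x+t\e\xi)|^2\dd t$. Thus $\oF_k(w,A)\le C\,\MS(w,U)$, and we let $U$ shrink to $\overline A$.

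(ii) By Fubini's theorem, $\int_Y\|z^y\|_{L^1(\Omega)}\dd y\le\|z\|_{L^1(\R^d)}$ for every $z$. By continuity of translations in $L^1$, $\int_Y\|u^y-u\|_{L^1(\Omega)}\dd y\to0$ as $k\to\infty$. So we can choose $y=y(k,\delta)$ such that $v_k^\delta=(u+z_k^\delta)^y$ satisfies
\[
F_k(v^\delta_k)+\delta^{-1}\|v_k^\delta-u\|_{L^1(\Omega)}\le\oF_k(u+z^\delta_k,\Omega)+\delta^{-1}\|z^\delta_k\|_{L^1}+\delta^{-1}r_k,
\]
where $r_k\to0$. If the right-hand side of (ii) is finite, take $\delta_j\to0$ realizing it and $k_j\to\infty$ fast enough. Then $v^{\delta_j}_{k_j}\to u$, and the liminf inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{corrector}]
\textbf{Bulk points.} Let $x$ satisfy \eqref{bulkpoint} and let $\zeta=\nabla u(x)$. Choose $\eta$ and competitors $v_k$ with
\[
\limsup_{k\to\infty}F_k(v_k,Q)\le m^F(\zeta,Q)+\rho^{d+1}.
\]
By \eqref{W1} we may truncate $v_k$ inside $Q$ to the range of $y\mapsto\zeta\cdot y$ on $Q$. Let $z_k$ equal $v_k(i)-\zeta\cdot i$ on $i+\e Y$. This is a corrector, and $\|z_k\|_{L^1}\le C|\zeta|\rho^{d+1}$. For all $b$ and $y$,
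\[
D_b(u+z_k)^y=D_bv_k+D_b(u-\ell)^y .
\]
Hence \eqref{W2} and Minkowski's inequality give
\[
\oF_k(u+z_k,Q)^{1/2}\le F_k(v_k,Q)^{1/2}+\oF_k(u-\ell,Q)^{1/2}.
\]
By Lemma \ref{sampling}(i) and \eqref{bulkpoint}, the upper limit of the last term is $o(\rho^{d/2})$. Squaring and using \eqref{trivial} proves the claim.

\medskip\noindent
\textbf{Jump points.} Let $x$ satisfy \eqref{flat} and fix $\theta\in(0,\frac14)$. We use coordinates $(p',p_d)$ with origin $x$ and last axis $\nu$. Reflect $u$ across the planes $p_d=\pm\theta\rho$:
\[
w^\pm(p',p_d)=u\big(p',\pm(\theta\rho+|p_d\mp\theta\rho|)\big).
\]
Then $w^\pm=u$ where $\pm p_d>\theta\rho$. An even reflection creates no jump on the mirror, so $\MS(w^\pm,\oQ)=o(\rho^{d-1})$ by \eqref{flat}.

Choose $\eta\le\theta\rho$ and spin fields $\sigma_k$, equal to $u_{x,\nu}$ on $\partial_\eta Q\cup Q^c$, with
\[
\limsup_{k\to\infty}E_k(\sigma_k,Q)\le m^E(Q)+\theta\rho^{d-1}.
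\]
Let $K=Q\setminus\partial_{\eta/2}Q$, and define a corrector by
\[
u+z_k=w^\pm\ \text{ on }K\cap\{\sigma_k=\pm1\},\qquad z_k=0\ \text{ outside }K .
\]
Then $\|z_k\|_{L^1}\le2\|u\|_\infty\rho^d=o(\rho^{d-1})$. Fix $y\in Y$ and a bond $b=(i,\xi)\in Q$. Its energy for $(u+z_k)^y$ depends on the values at $p=i+\e y$ and $q=p+\e\xi$. There are three cases.
\begin{itemize}
\item If $p,q\in K$ carry opposite spins, the bond costs at most $\e^{d-1}c_b$. These costs add up to at most $E_k(\sigma_k,Q)$.
\item If $p,q\in K$ carry the same spin $\pm1$, the bond costs what it costs for $w^\pm$.
\item Otherwise both ends of $b$ lie in $\partial_\eta Q\cup Q^c$, where $\sigma_k=u_{x,\nu}$. Then $z_k(p)=z_k(q)=0$, and the bond costs what it costs for $u$, unless one of $p,q$ lies in $K$ and in the slab $\{|p_d|\le\theta\rho\}$. In the exceptional case $[p,q]$ crosses $\partial K$ within distance $C\e$ of the slab. There are at most $C\theta\rho^{d-1}\e^{1-d}$ such bonds, each costing at most $c^*\e^{d-1}$.
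\end{itemize}
Summing and averaging over $y$, we find
\[
\oF_k(u+z_k,Q)\le E_k(\sigma_k,Q)+\oF_k(w^+,Q)+\oF_k(w^-,Q)+\oF_k(u,\partial_{\theta\rho}Q)+C\theta\rho^{d-1}.
\]
By Lemma \ref{sampling}(i) and \eqref{flat}, $J_\delta(Q)\le m^E(Q)+C\theta\rho^{d-1}+o(\rho^{d-1})$. Since $\theta$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: $G=F$.} Let $u\in SBV^2(\Omega)\cap L^\infty(\Omega)$. Lemma \ref{sampling} with $z_k^\delta=0$ shows that $G(u)<\infty$. By Propositions \ref{lower} and \ref{upper}, for every $\tau>0$,
\[
\int_\Omega g\dd\lambda\le G(u)\le\int_\Omega g\dd\lambda-\tau\lambda^*(N_\tau).
\]
Therefore $G(u)=\int_\Omega g\dd\lambda$ and every $N_\tau$ is a null set. Together with \eqref{gdom}, this gives $\rho^{-n}m(Q)\to g(x)$ for $\lambda$-a.e.\ $x$. In other words, the limits in \eqref{densities} exist along all adapted cubes, and
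\[
f(x,\nabla u(x))=g(x)\ \text{ a.e.\ in }\Omega,\qquad\varphi(x,\pm\nu_u(x))=g(x)\ \ \Hd\text{-a.e.\ on }S(u).
\]
So the integrands of $F(u)$ are measurable and $G(u)=F(u)$.

For bounded $u\notin SBV^2(\Omega)$, both $G(u)$ and $F(u)$ are infinite, by Lemma \ref{domain}. For any $u\in L^1(\Omega)$ we have $F(u_T)\to F(u)$ by monotone convergence, because $f(x,0)=0$. Hence \eqref{trunc} gives $G=F$. The assertion on $\varphi$ passes from the sets $S(u_T)$ to their union.

\medskip\noindent
\textbf{Step 2: $f$ is a Carath\'eodory function.} Adding a linear function to a competitor and using \eqref{W2}, we get
\[
\big|\sqrt{m^F(\zeta,Q)}-\sqrt{m^F(\zeta',Q)}\big|\le C|\zeta-\zeta'|\rho^{d/2}.
\]
So $f(x,\cdot)$ is continuous. Step 1 with $u(x)=\zeta\cdot x$ shows that $f(\cdot,\zeta)$ is measurable. It also shows that, for a.e.\ $x$, the limit defining $f$ exists for all rational $\zeta$. By the last estimate it then exists for all $\zeta$.

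\medskip\noindent
\textbf{Step 3: growth.} The upper bound in \eqref{growth} follows from \eqref{trivial}. For the lower bound, take a competitor $v$ and a lattice line parallel to $e_l$ that has $N$ sites in $Q$. The $N$ bonds $(i,e_l)$ starting at these sites satisfy $\sum D_bv=N\zeta_l$. If one of them has $|D_bv|^2>c/\e$, it costs at least $c\e^{d-1}$. This is at least $N\e^d\zeta_l^2$ when $\rho$ is small, since $N\e\le C\rho$. Otherwise the $N$ bonds cost at least $N\e^d\zeta_l^2$ by the Cauchy--Schwarz inequality. Summing over all lines gives $m^F(\zeta,Q)\ge|\zeta|^2\rho^d$ for small $\rho$.

\medskip\noindent
\textbf{Step 4: convexity.} Let $B\subset\subset\Omega$ be a ball and $a\in\R^d\setminus\{0\}$. The equi-Lipschitz functions
\[
u_j(x)=\zeta\cdot x+\dist\big(a\cdot x,\tfrac1j\Z\big)\wedge\dist(x,B^c)
\]
converge to $\zeta\cdot x$ and equal it outside $B$. In $B$, apart from a boundary layer of width $1/j$, their gradient is $\zeta\pm a$ on alternating thin layers of equal width. Since $F=G$ is lower semicontinuous,
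\[
\int_Bf(x,\zeta)\dd x\le\frac12\int_B\big(f(x,\zeta+a)+f(x,\zeta-a)\big)\dd x .
\]
Differentiating this for rational $\zeta$ and $a$, and using continuity, we see that $f(x,\cdot)$ is convex for a.e.\ $x$.
\end{proof}

\section{Characterization of the Bulk Energy Density}

Under (H1)--(H3) alone, thresholds of order $\e$ are allowed, and these affect $f$. In \cite[Section 5]{K}, following \cite{Ruf}, they are excluded by the additional hypothesis
\begin{itemize}
\item[(H4)] $c_b=0$ or $c_b\ge c$ for every bond,
\end{itemize}
and $f$ is compared with the elastic energies
\[
H_\e(v,A)=\sum_{b\in A,\ c_b>0}\e^d|D_bv|^2 .
\]
We add a quantitative comparison of the two cell problems. Like \cite{K,Ruf}, we use Lipschitz truncation, in the following form \cite[Theorem 2.3]{DMS}. Let $\mathcal M$ be the Hardy--Littlewood maximal operator, $K$ a cube, $z\in W^{1,1}(\R^d)$ a function vanishing outside $K$, and $t>0$. Then there is a $C(d)t$-Lipschitz function that vanishes outside $K$ and equals $z$ a.e.\ on $\{\mathcal M|\nabla z|\le t\}$. The choice of $t$ by averaging also follows \cite{DMS}.

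\begin{proposition}
Assume {\rm(H1)--(H4)}, and define $m^H$ like $m^F$, with $H_\e$ in place of $F_\e$. For cubes $Q\subset\subset\Omega$ of side $\rho\le\frac12$,
\[
m^F(\zeta,Q)\le m^H(\zeta,Q)\le m^F(\zeta,Q)+C(\zeta)\frac{\rho^d}{|\log\rho|}.
\]
In particular, $m^F$ can be replaced by $m^H$ in \eqref{densities}.
\end{proposition}

\begin{proof}
The first inequality holds because $F_\e\le H_\e$. For the second, we let constants depend on $\zeta$. Let $v$ be an almost optimal competitor with layer $\eta$, truncated as in Lemma \ref{corrector}, and let $z$ equal $v(i)-\zeta\cdot i$ on $i+\e Y$. Then $F_k(v,Q)\le C\rho^d$ and $|z|\le C\rho$.

Let $\hat z(x)$ be the mean of $z$ over $x+\frac\e2Y$. The function $\hat z$ vanishes outside $K=Q\setminus\partial_{\eta/2}Q$ and equals $z(i)$ on $i+\frac\e2Y$. Moreover $|\nabla\hat z(x)|\le C\sum|D_bz|$, where the sum is over the bonds $(i,e_l)$ within distance $C\e$ of $x$. At most $C\rho^d\e^{1-d}$ bonds $(i,e_l)\in Q$ have $|D_bv|^2>c/\e$, and on them $|D_bz|\le C\rho/\e$. On the others $|D_bz|^2\le2W_b(D_bv)+C$. Splitting the sum accordingly,
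\[
|\nabla\hat z|\le g_1+g_2,\qquad\|g_1\|_{L^2}^2\le C\rho^d,\qquad\|g_2\|_{L^1}\le C\rho^{d+1}.
\]
Since $\mathcal M$ is bounded on $L^2$, we have $\int_1^{\rho^{-1/2}}t^2|\{\mathcal Mg_1>t/2\}|\frac{\mathrm dt}{t}\le C\rho^d$. Using also the weak $L^1$ bound for $\mathcal Mg_2$, we find $t\in[1,\rho^{-1/2}]$ with
\[
t^2|\{\mathcal M|\nabla\hat z|>t\}|\le\frac{C\rho^d}{|\log\rho|}+Ct\rho^{d+1}\le\frac{C\rho^d}{|\log\rho|}.
\]
Let $\tilde z$ be the Lipschitz truncation of $\hat z$ at level $t$. For some $y\in\frac12Y$, the lattice function $w(i)=\zeta\cdot i+\tilde z^y(i)$ differs from $v$ at no more than $2^d\e^{-d}|\{\tilde z\ne\hat z\}|$ sites. It is a competitor with layer $\eta/4$, and $|D_bw|\le Ct\le C\rho^{-1/2}$ on every bond. By (H4), for large $k$,
\[
H_{\e_k}(w,Q)=F_k(w,Q)\le F_k(v,Q)+Ct^2|\{\tilde z\ne\hat z\}|\le F_k(v,Q)+\frac{C\rho^d}{|\log\rho|}.
\]
Let $k\to\infty$ and then $\eta\to0$.
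\end{proof}

\end{document}
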